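\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\OO}{\mathcal O}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Hilbert functions and Cohen--Macaulay tangent cones]
{The Hilbert functions which force a tangent cone to be Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq 1$ and $G$ its
tangent cone. Write the Hilbert series of $G$ as
$(1+h_1\lambda+\cdots+h_r\lambda^r)/(1-\lambda)^d$ with $h_r\neq 0$.
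We determine all Hilbert series for which $G$ is necessarily Cohen--Macaulay.
They are those for which $(1,h_1,\ldots,h_r)$ is an $O$-sequence and
$\sum_{t=1}^{r-2}(h_t^{\langle t\rangle}-h_{t+1})\leq h_1$.
The answer is the same for domains. We also solve the corresponding problems
for ideals primary to the maximal ideal, for the equality of the Betti numbers
of $R$ and $G$, and for the invariants $h_1,e_0,e_1$ in place of the Hilbert
series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a Cohen--Macaulay local ring of dimension $d$ which is not
regular, and let $G=\gr_\mm(R)=\bigoplus_{t\geq0}\mm^t/\mm^{t+1}$ be its
tangent cone. The Hilbert function $H_R(t)=\ell(\mm^t/\mm^{t+1})$ satisfies
\[
\sum_{t\geq0}H_R(t)\lambda^t=\frac{h(\lambda)}{(1-\lambda)^d},\qquad
h(\lambda)=1+h_1\lambda+\cdots+h_r\lambda^r,\quad h_r\neq0 .
\]
We call $h=(1,h_1,\ldots,h_r)$ the $h$-vector of $R$. Here $c=h_1$ is the
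embedding codimension, $e_0=h(1)$ is the multiplicity and $e_1=h'(1)$ is the
first Hilbert coefficient. If $G$ is Cohen--Macaulay, then $h$ is an
\emph{$O$-sequence}, that is, the Hilbert function of an Artinian standard
graded algebra. By Macaulay's theorem \cite[Section 4.2]{BH} this means that
$h_1>0$ and $0<h_{t+1}\leq h_t^{\langle t\rangle}$ for $1\leq t<r$.

The ring $G$ need not be Cohen--Macaulay, and the problem of deciding from
numerical data when it must be goes back to Sally. She proved that $e_0=c+1$
suffices \cite{Sa}. Elias and Valla \cite{EV} proved that $e_1=2e_0-c-2$, or
equivalently $r\leq2$, suffices. In dimension one it also suffices that $H_R$
be as large as $c$ and $e_0$ allow; see Orecchia \cite{Or} and Elias
\cite{El}. We refer to \cite{RV} for many related results. As far as we know,
a necessary and sufficient condition has not been given.

Fix $d\geq1$. We say that a vector $h$ \emph{forces} a property if $h$ is the
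$h$-vector of some Cohen--Macaulay local ring of dimension $d$ and every such
ring has the property. For an $O$-sequence $h$ put
\begin{equation}\label{delta}
\delta(h)=\sum_{t=1}^{r-2}\bigl(h_t^{\langle t\rangle}-h_{t+1}\bigr).
\end{equation}
Our results are that (i) $h$ forces $G$ to be Cohen--Macaulay if and only if
$h$ is an $O$-sequence with $\delta(h)\leq c$, and (ii) for $1\leq i\leq c$,
an $O$-sequence $h$ forces $R$ and $G$ to have the same $i$th Betti number if
and only if $\delta(h)<\max\{i,2\}$. The three criteria recalled above all
belong to the case $\delta(h)=0$. Statement (i) is Theorem \ref{main} and
statement (ii) is Theorem \ref{betti}. Proposition \ref{domain} and Theorem
\ref{primary} give the analogues of (i) for domains and for $\mm$-primary
ideals. Finally, Theorem \ref{coefficients} lists all triples $(c,e_0,e_1)$
which force $G$ to be Cohen--Macaulay.

Two earlier works are close to ours. Murai and Hibi \cite{MH} determined the
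depths of the graded algebras with a given Hilbert function, and we use their
description of the first generators of a lexsegment ideal. Rossi and Sharifan
\cite{RS} showed that the Betti numbers of $R$ arise from those of $G$, and
hence from those of a lexsegment ideal, by consecutive cancellations. Statements
(i) and (ii) say for which $O$-sequences a cancellation between $G$ and a
Cohen--Macaulay ring $R$ really takes place. We do not determine how small
$\depth G$ can be when $\delta(h)>c$; our examples have $\depth G=d-1$.

\section{Lexsegment ideals and tangent cones}

Fix a field $K$, and order the monomials of the standard graded polynomial ring
$A=K[y_1,\ldots,y_c]$ lexicographically with $y_1>\cdots>y_c$. A
\emph{lexsegment} ideal is an ideal which is spanned in each degree by the
largest few monomials. An \emph{order ideal} is a finite nonempty set $\OO$ of
monomials which is closed under taking divisors. We write $K[\OO]$ for the
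quotient of $A$ by the monomials outside $\OO$, and
$h_\OO(\lambda)=\sum_{u\in\OO}\lambda^{\deg u}$.

\begin{Lemma}[{\cite[Proposition 1.2 and Corollary 1.3]{MH}}]\label{lex}
List the minimal monomial generators $u_1,u_2,\ldots$ of a lexsegment ideal
$L\subset A$ by increasing degree, and in decreasing order within each degree.
Put $a_1=\deg u_1-1$ and $a_i=\deg u_i-\deg u_{i-1}$ for $i>1$.
\begin{itemize}
\item[(a)] Every generator $u_i$ with $i\leq c$ is equal to
$y_1^{a_1}\cdots y_{i-1}^{a_{i-1}}y_i^{a_i+1}$.
\item[(b)] If $L$ has at most $c$ generators, then it generates a lexsegment
ideal in every polynomial ring obtained from $A$ by adjoining variables
smaller than $y_c$.
\end{itemize}
\end{Lemma}

Part (a) shows that
\begin{equation}\label{socle}
u_j \text{ divides } y_j\,(u_i/y_i) \qquad (j\leq i\leq c).
\end{equation}

For an $O$-sequence $h=(1,c,h_2,\ldots,h_r)$, let $L_h\subset A$ be the
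lexsegment ideal for which $A/L_h$ has Hilbert function $h$. It contains no
variable, so $a_1\geq1$, and it does not contain $y_c^r$. It has
$h_t^{\langle t\rangle}-h_{t+1}$ minimal generators of degree $t+1$. Thus
\emph{$\delta(h)$ is the number of minimal generators of $L_h$ of degree less
than $r$}. In particular $\delta(h)=0$ if $c=1$.

We will use the following standard facts; see \cite{RV} for the first two.
Replacing $R$ by $R[X]_{\mm R[X]}$, we may always assume that the residue field
is infinite. Then an element $x\in\mm$ with generic initial form $x^*\in G_1$
is superficial.
\begin{itemize}
\item[(F1)] If $x_1,\ldots,x_{d-1}$ is a superficial sequence, then
$R/(x_1,\ldots,x_{d-1})$ is a one-dimensional Cohen--Macaulay ring with the
same $c$, $e_0$ and $e_1$ as $R$. If its tangent cone is Cohen--Macaulay, then
so is $G$ (Sally's descent).
\item[(F2)] If $d=1$ and $x$ is superficial, then $e_0=\ell(R/xR)$,
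\[
H_R(t)=e_0-\ell(\mm^{t+1}/x\mm^t)\quad\text{and}\quad
e_1=\sum_{t\geq0}\bigl(e_0-H_R(t)\bigr).
\]
In particular $H_R(t)\leq e_0$, and equality for $t$ implies equality for $t+1$.
\item[(F3)] (Green \cite{Gr}) Let $S$ be a polynomial ring over an infinite
field with smallest variable $x'$. If $J$ is a homogeneous ideal and $L$ is a
lexsegment ideal with $\dim J_t=\dim L_t$, then
$\dim(S/(J,x))_t\leq\dim(S/(L,x'))_t$ for a generic linear form $x$.
\end{itemize}

\begin{Proposition}\label{forced}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq1$ and embedding
codimension $c$ with $\deg h(\lambda)\leq r$. Suppose that $U\subset A$ is a
lexsegment ideal with at most $c$ generators, and that $R$ and
$(A/U)[x_1,\ldots,x_d]$ have the same Hilbert function in all degrees less than
$r$. Then $G$ is Cohen--Macaulay.
\end{Proposition}

\begin{proof}
Choose $x\in\mm$ with $x^*$ generic, and put
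$b_t=\ell((\mm^{t+1}:x)/\mm^t)$. The kernel and cokernel of the multiplication
map $x\colon R/\mm^t\to R/\mm^{t+1}$ give
\begin{equation}\label{singh}
\sum_{j=0}^tH_{R/xR}(j)=H_R(t)+b_t .
\end{equation}
By Lemma \ref{lex} (b) and (F3), for $j<r$ one has
\[
H_{R/xR}(j)\leq\dim(G/x^*G)_j\leq\dim\,(A/U)[x_1,\ldots,x_{d-1}]_j
=H_R(j)-H_R(j-1).
\]
In view of \eqref{singh}, these inequalities are equalities and $b_t=0$ for
$t<r$. This argument uses only the hypothesis on the degrees less than $r$,
which $R/xR$ inherits, so it can be repeated.

After $d-1$ steps we reach a one-dimensional ring $R'$ with
$H_{R'}(t)=h_0+\cdots+h_t$ for $t<r$. Hence
\[
\sum_{t<r}\bigl(e_0-H_{R'}(t)\bigr)=\sum_{i=1}^r ih_i=e_1 .
\]
By (F1) and (F2) it follows that $H_{R'}(t)=e_0$ for all $t\geq r$. Now apply
the first paragraph to $R'$. It gives $b_t=0$ for $t<r$. For $t\geq r$ the left
side of \eqref{singh} is at most $e_0=H_{R'}(t)$, so again $b_t=0$. Thus $x^*$
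is a nonzerodivisor on the tangent cone of $R'$, and $G$ is Cohen--Macaulay by
(F1).
\end{proof}

For the converse we glue two socle elements of different degrees.

\begin{Lemma}\label{glue}
Let $v$ and $w$ be elements of an order ideal $\OO$ which are maximal under
divisibility. Let $p\geq1$ satisfy $\deg v+p<\deg w$, and let
$0\neq\varepsilon\in K$. Then
\[
R=K[\OO][[x]]/(w-\varepsilon x^pv)
\]
is a one-dimensional Cohen--Macaulay local ring with
$h(\lambda)=h_\OO(\lambda)-\lambda^{\deg v+p}$. Its tangent cone has a nonzero
socle element of degree $\deg v+p-1$.
\end{Lemma}

\begin{proof}
Put $f=w-\varepsilon x^pv$. Every $y_i$ annihilates $f$, so $(f)=K[[x]]f$.
Hence $R$ is a free $K[[x]]$-module with basis $\OO\setminus\{w\}$. The initial
forms of the nonzero elements of $(f)$ are the nonzero scalar multiples of the
$x^jv$ with $j\geq p$. Therefore $G=K[\OO][x]/(x^pv)$. This gives $h(\lambda)$,
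and $x^{p-1}v$ is the required socle element.
\end{proof}

Replacing $R$ by $R[[X]]$ replaces $G$ by $G[X]$. So the examples which we
construct in one dimension give examples in all higher dimensions.

\begin{Theorem}\label{main}
Let $d\geq1$. A vector $h=(1,c,h_2,\ldots,h_r)$ forces the tangent cone to be
Cohen--Macaulay if and only if $h$ is an $O$-sequence and $\delta(h)\leq c$.
\end{Theorem}

\begin{proof}
We may assume that $h$ is an $O$-sequence, since otherwise $G$ is never
Cohen--Macaulay. Then $h$ is the $h$-vector of $(A/L_h)[[x_1,\ldots,x_d]]$. If
$\delta(h)\leq c$, apply Proposition \ref{forced} to the lexsegment ideal $U$
generated by the monomials of $L_h$ of degree less than $r$.

Suppose that $\delta(h)>c$, so that the generators $u_1,\ldots,u_{c+1}$ of
$L_h$ have degree less than $r$. Let $\OO$ consist of $u_{c+1}$ and the
monomials outside $L_h$. It is an order ideal, because $u_{c+1}$ is a minimal
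generator. Put
\begin{equation}\label{choice}
v=u_c/y_c=y_1^{a_1}\cdots y_c^{a_c},\qquad w=y_c^r,\qquad
p=\deg u_{c+1}-\deg v .
\end{equation}
By \eqref{socle} each $y_jv$ lies in $(u_1,\ldots,u_c)$, and this ideal does
not meet $\OO$. So $v$ is maximal in $\OO$. So is $w$, which has the largest
degree. Moreover $p\geq1$ and $\deg v+p=\deg u_{c+1}<r$. Since
$h_\OO(\lambda)=h(\lambda)+\lambda^{\deg u_{c+1}}$, the ring of Lemma
\ref{glue} has $h$-vector $h$, and its tangent cone is not Cohen--Macaulay.
\end{proof}

The rings just constructed are not reduced. However, restricting to domains
does not change the answer.

\begin{Proposition}\label{domain}
Let $K$ be infinite, $d\geq1$, and $h$ an $O$-sequence with $\delta(h)>c$. Then
there is a Cohen--Macaulay local domain of dimension $d$ with residue field $K$
and $h$-vector $h$ whose tangent cone has depth $d-1$.
\end{Proposition}

\begin{proof}
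We adapt Hartshorne's lifting of monomial ideals \cite{Ha}. Keep $\OO$, $v$,
$w$ and $p$ as in \eqref{choice}, and recall that $c\geq2$, $a_1\geq1$ and
$a_c<r$. Put $V=K[[x]]$, $N=r+2$ and $e=h(1)=|\OO|-1$.

We first choose integers $\nu_{ij}\geq N$ for $1\leq i\leq c$ and $j\geq0$. For
a monomial $u=y_1^{n_1}\cdots y_c^{n_c}$ write
$\nu(u)=\sum_i\sum_{j<n_i}\nu_{ij}$. Let
\[
\nu_{ij}=rN\quad(i<c,\ j<a_i),\qquad \nu_{cj}=N\quad(j<r,\ j\neq a_c).
\]
These values determine $\nu(v)$, and $\nu(v)\geq rN$. Let
$\nu_{c,a_c}=\nu(v)+p-(r-1)N$, and let every remaining $\nu_{ij}$ be
$\nu(v)+N$. Then
\begin{equation}\label{weights}
\nu(w)=\nu(v)+p,\qquad \nu(u)\geq\nu(v)+N\quad\text{for all }u\notin\OO .
\end{equation}
Indeed, if $u$ does not divide $\lcm(v,w)$, then one of the remaining
$\nu_{ij}$ occurs in $\nu(u)$. If $u\notin\OO$ divides $\lcm(v,w)$, then, since
it divides neither $v$ nor $w$, it is a multiple of $y_iy_c^{a_c+1}$ for some
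$i<c$. In this case $\nu(u)\geq rN+\nu_{c,a_c}\geq\nu(v)+N$.

Choose distinct nonzero $\gamma_0,\gamma_1,\ldots\in K$ and put
$\xi_{ij}=\gamma_jx^{\nu_{ij}}$. To $u=y_1^{n_1}\cdots y_c^{n_c}$ attach the
point and the polynomial
\[
P_u=(\xi_{1,n_1},\ldots,\xi_{c,n_c})\in V^c,\qquad
\tilde u=\prod_i\prod_{j<n_i}(y_i-\xi_{ij}).
\]
Then $\tilde u\equiv u\pmod{x^N}$, and $\tilde u(P_{u'})=0$ unless $u$ divides
$u'$. Let $\OO'=\OO\setminus\{v,w\}$, and let $R\subset V^e$ be the image of
$V[y_1,\ldots,y_c]$ under evaluation at the origin and at the points $P_{u}$
with $u\in\OO'$. These $e$ points are distinct and vanish modulo $x$. So $R$ is
a reduced local ring which is free of rank $e$ over $V$.

If $u\notin\OO'$, then $\tilde u$ vanishes at all of these points except the
origin, where its value is a nonzero constant times $x^{\nu(u)}$. By
\eqref{weights}, in $R$ we have $\tilde w=\varepsilon x^p\tilde v$ with
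$0\neq\varepsilon\in K$, and $\tilde u\in x^NV\tilde v$ for all $u\notin\OO$.
Thus, if $R_0$ is the ring of Lemma \ref{glue} for this $\varepsilon$, then
$R/x^NR$ is a quotient of $R_0/x^NR_0$. Both have length $Ne$, so they are
isomorphic. Hence the tangent cones of $R$ and $R_0$ agree in all degrees less
than $N$. In particular the tangent cone of $R$ has depth $0$, and $H_R(r)=e$.
The multiplicity of $R$ is at most $\ell(R/xR)=e$, so (F2) gives $H_R(t)=e$ for
$t\geq r$. Therefore $R$ has $h$-vector $h$.

It remains to place this singularity on a rational curve, as in
\cite[Chapter IV]{Se}. Let $D$ be the semilocal ring of $e$ distinct
$K$-rational points of the affine line, and identify its completion with $V^e$.
Since $R$ contains $x^MV^e$ for some $M$, the ring $R\cap D$ is a Noetherian
local domain with completion $R$. Adjoining $d-1$ variables and localizing
finishes the proof.
\end{proof}

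The $h$-vector $(h_0,\ldots,h_r)$ of an $\mm$-primary ideal $\qq$ is defined in
the same way from the lengths $\ell(\qq^t/\qq^{t+1})$. We say that it forces a
property if the property holds for all pairs $(R,\qq)$ with this $h$-vector,
where $R$ is Cohen--Macaulay of dimension $d$. Since $h_0=\ell(R/\qq)$, Theorem
\ref{main} is the case $h_0=1$. In all other cases the criterion of Huneke
\cite{Hu} and Ooishi \cite{Oo} turns out to be the only one.

\begin{Theorem}\label{primary}
Let $h=(h_0,\ldots,h_r)$, with $h_0\geq2$ and $h_r\neq0$, be the $h$-vector of
an $\mm$-primary ideal $\qq$ of a Cohen--Macaulay local ring $R$ of dimension
$d\geq1$. Then $h$ forces the associated graded ring to be Cohen--Macaulay if
and only if $r\leq1$.
\end{Theorem}

\begin{proof}
If $r\leq1$, then $e_1(\qq)=e_0(\qq)-\ell(R/\qq)$. By \cite{Hu} and \cite{Oo}
this equality implies that $\gr_\qq(R)$ is Cohen--Macaulay.

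Let $r\geq2$. We may assume that $\gr_\qq(R)$ is Cohen--Macaulay. Then $h$ is
the Hilbert function of a standard graded algebra $B$ over an Artinian local
ring $B_0$. Take a composition series
$0=\mathfrak b_0\subset\cdots\subset\mathfrak b_{h_0}=B_0$. Each
$\mathfrak b_jB/\mathfrak b_{j-1}B$ is a cyclic module, generated in degree
$0$, over a polynomial ring over the residue field. So its Hilbert function is
that of an order ideal. Placing these order ideals on disjoint sets of
variables and taking their union, we get an order ideal with Hilbert function
$(1,h_1,\ldots,h_r)$. Let $w$ be one of its elements of degree $r$.

Let $\OO$ be obtained by adding $h_0$ new variables $v_1,\ldots,v_{h_0}$ as
maximal elements. Grade $K[\OO]$ by giving $v_1,\ldots,v_{h_0-1}$ degree $0$
and all other variables degree $1$. Its Hilbert series is
$h(\lambda)+\lambda$. Let $R'=K[\OO][[x]]/(w-xv_1)$, and let $\qq'$ be
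generated by $x$ and the variables of degree $1$. Exactly as in Lemma
\ref{glue}, the ring $R'$ is free over $K[[x]]$ and
$\gr_{\qq'}(R')=K[\OO][x]/(xv_1)$, because $\deg xv_1=1<r$. This graded ring
has $h$-vector $h$, and $v_1$ lies in its socle.
\end{proof}

\begin{Example}\label{cubic}
For an $O$-sequence $h=(1,c,h_2,h_3)$ one has $\delta(h)=\binom{c+1}{2}-h_2$.
So $h$ forces $G$ to be Cohen--Macaulay exactly when $h_2\geq\binom c2$. Thus
$(1,3,3,1)$ does and $(1,3,2,1)$ does not. For the latter, the proof of Theorem
\ref{main} gives the ring
\[
K[[x,y_1,y_2,y_3]]/(y_1^2,\ y_1y_2,\ y_1y_3,\ y_2^3,\ y_2^2y_3,\ y_2y_3^2,\
y_3^3-xy_1).
\]
\end{Example}

\section{Betti numbers and Hilbert functions}

Write the completion of $R$ as $Q/I$, where $(Q,\nn)$ is a regular local ring
and $I\subset\nn^2$. Let $\beta_i(R)$ be the $i$th Betti number of $Q/I$ over
$Q$, and $\beta_i(G)$ that of $G$ over $\gr_\nn(Q)$. They are the lengths of
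the Koszul homology modules on minimal generators of the maximal ideals. One
says that $R$ is \emph{of homogeneous type} \cite{HRV} if
$\beta_i(R)=\beta_i(G)$ for all $i$.

Suppose that $R$ is Artinian. Let $(C,\partial)$ be the Koszul complex on
minimal generators $y_1,\ldots,y_c$ of $\mm$, with $\partial T_i=y_i$. Filter
it by $F^pC_j=\mm^{p-j}C_j$. The associated graded complex
$(C^*,\partial^*)$ is the Koszul complex of $G$. Put
\[
\eta_j=\ell(\im\partial_j)-\ell(\im\partial_j^*),\qquad\text{where }
\partial_j\colon C_j\to C_{j-1}.
\]
The next lemma is a form of the cancellation principle of \cite{RS}. We include
the short proof.

\begin{Lemma}\label{cancel}
One has $\eta_j\geq0$ and $\beta_j(G)-\beta_j(R)=\eta_j+\eta_{j+1}$. Moreover,
$\eta_j>0$ if and only if some nonzero element of $\im\partial_j$ has its
initial form outside $\im\partial_j^*$. In that case there are $p<q$ with
$H_j(C^*)_p\neq0$ and $H_{j-1}(C^*)_q\neq0$.
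\end{Lemma}

\begin{proof}
The initial forms of the elements of $\im\partial_j$ span a space of dimension
$\ell(\im\partial_j)$ which contains $\im\partial_j^*$. Together with
$\ell(C_j)=\ell(C_j^*)$, this proves all but the last statement. Let
$b\in\im\partial_j$ have order $q$ and initial form
$b^*\notin\im\partial_j^*$. Then $b^*$ gives a nonzero class in
$H_{j-1}(C^*)_q$. Choose $a$ with $\partial a=b$ whose order $p$ is as large as
possible. We have $p\leq q$, and $p=q$ would give $b^*=\partial^*a^*$. So $p<q$
and $a^*$ is a cycle. If $a^*$ were a boundary, we could raise the order of $a$
by subtracting a boundary. Hence $H_j(C^*)_p\neq0$.
\end{proof}

In the following theorem we allow $d=0$.

\begin{Theorem}\label{betti}
Let $h=(1,c,h_2,\ldots,h_r)$ be an $O$-sequence, $d\geq0$ and $1\leq i\leq c$.
Then $h$ forces $\beta_i(R)=\beta_i(G)$ if and only if
$\delta(h)<\max\{i,2\}$.
\end{Theorem}

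\begin{proof}
Write $\delta=\delta(h)$ and $L=L_h$, and suppose first that
$\delta<\max\{i,2\}$. Then $\delta\leq c$, so $G$ is Cohen--Macaulay; for
$d\geq1$ this is Theorem \ref{main}. Dividing by a regular sequence of linear
forms of $G$, and by its lift to $R$, changes no Betti number. So we may assume
that $R$ is Artinian.

Let $\eta_j>0$, and take $p<q$ as in Lemma \ref{cancel}. Then $j\geq2$, because
$H_0(C^*)$ lies in degree $0$. Also $q\leq r+j-1$, because $G_t=0$ for $t>r$.
The graded Betti numbers of $G$ are at most those of $A/L$
(\cite{Bi}, \cite{Hul}, \cite{Pa}). By the Eliahou--Kervaire resolution
\cite{EK}, the condition $H_j(C^*)_p\neq0$ therefore implies that $L$ has a
minimal generator of degree $p-j+1$ which involves some $y_k$ with $k\geq j$.
Since $p-j+1<r$, this generator is one of $u_1,\ldots,u_\delta$, and Lemma
\ref{lex} (a) gives $j\leq\delta$. Thus $\eta_j=0$ unless $2\leq j\leq\delta$.
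In particular $\eta_i=\eta_{i+1}=0$, and $\beta_i(R)=\beta_i(G)$.

Now let $\delta\geq\max\{i,2\}$, so that $c\geq2$. It is enough to find an
Artinian example. Let $\pi$ be the exchange of $y_2$ and $y_c$, and let
$J\subset A$ be spanned by the monomials of $L$ divisible by $y_1$ and by the
images under $\pi$ of the other monomials of $L$. If $L$ contains a monomial of
degree $t$ not divisible by $y_1$, then it contains every multiple of $y_1$ of
degree $t$. It follows that $J$ is an ideal, and that every minimal generator of
$L$ divisible by $y_1$ is a minimal generator of $J$. This applies to $u_k$ for
$k\leq\min\{\delta,c\}$. The algebra $A/J$ has Hilbert function $h$, and
$y_2^r\notin J$. We will find an ideal $I$ containing
$(y_1,\ldots,y_c)^{r+1}$ such that $R=A/I$ has tangent cone $A/J$ and
$\eta_{\max\{i,2\}}>0$. Lemma \ref{cancel} then gives $\beta_i(R)<\beta_i(G)$.

Let $i\geq3$. The monomials of $J$ other than $u_i$ span an ideal $J_0$. Since
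$\deg u_i<r$, it contains $y_ju_i$ and $y_jy_2^r$ for all $j$. Hence
$I=J_0+K(u_i-y_2^r)$ is an ideal whose ideal of initial forms is $J$. By
\eqref{socle}, in the Koszul complex of $A/I$ one has
\[
\partial\bigl((u_i/y_i)\,T_1\wedge\cdots\wedge T_i\bigr)
=\pm\,y_2^r\,T_1\wedge\cdots\wedge T_{i-1}.
\]
The initial form of the right side is nonzero, and its multidegree involves only
$i-1$ variables. The module $C_i^*$ vanishes in such a multidegree. So
$\eta_i>0$.

Let $i\leq2$. Here $u_1=y_1^{a_1+1}$, $u_2=y_1^{a_1}y_2^{a_2+1}$ and
$a_1+a_2+1<r$. Let $J_1$ be generated by $(y_1,\ldots,y_c)^{r+1}$ and the
minimal generators of $J$ other than $u_1$. Put $f=u_1-y_2^{r-a_2}$ and
$I=J_1+(f)$. The initial form of $f$ is $u_1$, so the ideal of initial forms of
$I$ contains $J$. In degrees less than $\deg u_2$ the ideal $J$ agrees with
$(u_1)$. Hence, if $u$ is a monomial with $uu_1\in J_1$, then
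$\deg uu_1>\deg u_2$, that is, $\deg u>a_2$. In this case $uf\in J_1$. It
follows that $\dim_KI/J_1\leq\dim_KJ/J_1$, so the ideal of initial forms of $I$
is equal to $J$. Finally
\[
\partial\bigl(y_1^{a_1}y_2^{a_2}\,T_1\wedge T_2\bigr)
=u_1y_2^{a_2}\,T_2-u_2\,T_1=y_2^r\,T_2 ,
\]
and this multidegree involves only one variable. So $\eta_2>0$.
\end{proof}

\begin{Corollary}
An $O$-sequence $h$ forces $R$ to be of homogeneous type if and only if
$\delta(h)\leq1$. It forces $G$ to be Cohen--Macaulay of the same
Cohen--Macaulay type as $R$ if and only if $\delta(h)<c$.
\end{Corollary}

\begin{proof}
If $G$ is Cohen--Macaulay, then $\beta_j(R)=\beta_j(G)=0$ for $j>c$, and
$\beta_c$ is the type. Now apply Theorems \ref{main} and \ref{betti}, recalling
that $\delta(h)=0$ for $c=1$.
\end{proof}

\begin{Example}
The vectors $(1,3,h_2,1)$ with $h_2=5,4,3,2$ have $\delta=1,2,3,4$,
respectively. Only the first forces homogeneous type. Only the first two force
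$\beta_3(R)=\beta_3(G)$. Only the first three force $G$ to be Cohen--Macaulay.
\end{Example}

\section{Depth and Hilbert coefficients}

We now ask when the three numbers $c$, $e_0$ and $e_1$ are enough. The tangent
cone of a hypersurface is Cohen--Macaulay, so let $c\geq2$ and $e=e_0\geq c+1$.
Define $s\geq1$ and $\rho$ by
\[
\binom{c+s-1}{c}<e\leq\binom{c+s}{c},\qquad
\rho=\sum_{t=0}^{s-1}\Bigl(e-\binom{c+t}{c}\Bigr)=se-\binom{c+s}{c+1}.
\]
In dimension one we have
\begin{equation}\label{upper}
H_R(t)\leq\min\Bigl\{e,\binom{c+t}{c}\Bigr\},
\end{equation}
and by (F2) the differences between the two sides add up to $e_1-\rho$. By (F1)
it follows that $e_1\geq\rho$ for every $d\geq1$. The triples $(c,e_0,e_1)$
which occur for curve singularities were determined by Elias \cite{El}.

Two series of triples with $c=2$ need a separate construction.

\begin{Lemma}\label{special}
For every $n\geq6$, each of the triples
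\[
(c,e_0,e_1)=\Bigl(2,\ n,\ \binom{n-1}{2}+1\Bigr),\qquad
\Bigl(2,\ n+1,\ \binom{n-1}{2}+3\Bigr)
\]
occurs for a one-dimensional Cohen--Macaulay local ring whose tangent cone is
not Cohen--Macaulay.
\end{Lemma}

\begin{proof}
Let $V=K[[x]]$ and $B=V[\tau]/(\tau^n)$. Put $y=x\tau$ and
$z=x^2\tau^{n-1}+x^{n-4}\tau^{n-3}$. Then $z\in x^2B$ and $z^2=0$. Let
$R=V[y,z]\subset B$. It is a one-dimensional Cohen--Macaulay local ring. We have
$\ell(B/V[y])=\binom n2$. Modulo $V[y]$ we have
$x^jz\equiv x^{j+2}\tau^{n-1}$ for $j\geq1$, $yz\equiv x^{n-3}\tau^{n-2}$,
$xyz\equiv0$ and $y^2z\equiv x^{n-4}z$. Hence $R/V[y]$ has the basis
$z,\ yz,\ xz,\ldots,x^{n-4}z$, and
\[
\ell(B/R)=\binom n2-(n-2)=\binom{n-1}{2}+1 .
\]
The image of $x^{-t}\mm^t$ in $B/xB$ is spanned by $1,\tau,\ldots,\tau^t$. So
$\mm^t=x^tB$ for $t\geq n-1$, while $\mm^{n-1}\neq x\mm^{n-2}$. It follows that
$e_0=n$, $e_1=\ell(B/R)$ and $\deg h(\lambda)=n-1$. Moreover $c=2$, since
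$c\leq1$ would give $e_1=\binom n2$. An $O$-sequence with $h_1=2$ and $r=n-1$
has sum at least $n+1$. So $h$ is not an $O$-sequence, and the tangent cone is
not Cohen--Macaulay.

Write $R=Q/I$, where $Q$ is the power series ring in $x,y,z$ with maximal ideal
$\nn$. Then $z^2\in I\subset\nn^2$. Let $R'=Q/(I\cap(x,y))$, which is again
Cohen--Macaulay of dimension one. Setting $x=y=0$ maps $I\cap\nn^t$ onto
$z^{\max\{t,2\}}K[[z]]$. Hence
\[
\ell(R'/\nn^tR')=\ell(R/\nn^tR)+\max\{t-2,0\},
\]
and the $h$-polynomial of $R'$ is $h(\lambda)+\lambda^2$. So $R'$ has the second
triple. The only $O$-sequence with $h_1=2$, $r=n-1$ and sum $n+1$ is
$(1,2,1,\ldots,1)$, and it has $e_1=\binom n2+1\neq\binom{n-1}2+3$. Thus the
tangent cone of $R'$ is not Cohen--Macaulay.
\end{proof}

\begin{Theorem}\label{coefficients}
Let $d\geq1$ and $c\geq2$, and suppose that $(c,e,e_1)$ occurs for some
Cohen--Macaulay local ring of dimension $d$. Then all such rings have
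Cohen--Macaulay tangent cones if and only if either
\begin{itemize}
\item[(a)] $e_1=\rho$, or
\item[(b)] $e_1=\rho+1$ and $e>\binom{c+s}{c}-c$.
\end{itemize}
\end{Theorem}

\begin{proof}
For the ``if'' part we may assume that $d=1$, by (F1). In case (a) equality
holds in \eqref{upper} for all $t$, and Proposition \ref{forced} applies with
$r=s$ and $U=0$. In case (b) equality fails for exactly one $t=t_0$, and it
fails by one. A relation of $G$ in degree $t_0$ gives one in degree $t_0+1$, so
$t_0\geq s-1$. By (F2) we have $t_0\leq s$. Thus $H_R(t)=e$ for $t>t_0$, the
ring $G$ has no relation of degree less than $t_0$, and the number $k$ of
independent relations of degree $t_0$ is either $1$ or $\binom{c+s}{c}-e+1$. In
both cases $k\leq c$. So Proposition \ref{forced} applies with $r=t_0+1$ and
$U=y_1^{t_0-1}(y_1,\ldots,y_k)$.

For the ``only if'' part, suppose that neither (a) nor (b) holds. We look for a
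one-dimensional ring with the given triple whose tangent cone is not
Cohen--Macaulay. We may assume that the triple comes from an $O$-sequence, since
otherwise there is nothing to prove.

Let $\OO_0$ consist of all monomials of $A$ of degree less than $s$ and the
$e-\binom{c+s-1}{c}$ smallest monomials of degree $s$. Call a monomial
\emph{mixed} if it has degree at least $2$ and is not a power of $y_c$. As long
as $\OO_k$ contains a mixed monomial, let $v_k$ be the largest of its mixed
monomials of highest degree, and put
\[
w_k=y_c^{s+k+1},\qquad \OO_{k+1}=(\OO_k\cup\{w_k\})\setminus\{v_k\}.
\]
Each $\OO_k$ has $e$ elements, contains all variables, and is the set of
monomials outside a lexsegment ideal. The sums
$\sigma_k=\sum_{u\in\OO_k}\deg u$ increase strictly, and $\sigma_0=\rho$. The
last $\OO_k$ has Hilbert function $(1,c,1,\ldots,1)$, which has the largest
$e_1$ among all $O$-sequences with the given $c$ and $e$. Hence
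$\sigma_{k-1}<e_1\leq\sigma_k$ for some $k\geq1$.

If $e_1<\sigma_k$, apply Lemma \ref{glue} to $\OO_{k-1}\cup\{w_{k-1}\}$ with
$v=v_{k-1}$, $w=w_{k-1}$ and $p=\sigma_k-e_1$. This is possible because
$1\leq p<\sigma_k-\sigma_{k-1}=\deg w-\deg v$. The resulting ring has embedding
codimension $c$, multiplicity $e$ and first Hilbert coefficient
$\sigma_k-p=e_1$, as required.

Let $e_1=\sigma_k$, and let $h$ be the Hilbert function of $\OO_k$, so that
$r=s+k$. By Theorem \ref{main} we may assume that $\delta(h)\leq c$. If $k=1$
and $\deg v_0=s$, then $e_1=\rho+1$ and $\delta(h)=\binom{c+s}{c}-e+1$, which is
case (b). So this does not happen, and therefore $\OO_k$ contains no mixed
monomial of degree $r-1$. In particular $y_{c-1}y_c^{r-2}\in L_h$. By Lemma
\ref{lex} (a) this monomial is divisible by $y_1^{a_1}$. Hence $c=2$ and
$u_1=y_1^2$. By the construction of $\OO_k$, its only possible mixed monomial is
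then $y_1y_2$. Thus one of the following holds:
\begin{align*}
h&=(1,2,1,\ldots,1), & e_1&=\binom{e-1}{2}+1;\\
h&=(1,2,2,1,\ldots,1), & e_1&=\binom{e-2}{2}+3 .
\end{align*}
For $c=2$ and $e\leq6$, the only $\OO_k$ with $k\geq1$ which has not been
excluded is $\OO_2$ for $e=6$, and it has $h=(1,2,1,1,1)$. So $e\geq6$ in the
first case and $e\geq7$ in the second. Lemma \ref{special} completes the proof.
\end{proof}

\begin{Example}
Let $c=3$. For $e=8$ one has $s=2$ and $\rho=11$, and the tangent cone is forced
to be Cohen--Macaulay exactly when $e_1=11$ or $e_1=12$. For $e=7$ one has
$s=2$ and $\rho=9$, and only $e_1=9$ has this property. The ring of Example
\ref{cubic} has $e=7$ and $e_1=10$.
\end{Example}

\end{document}
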